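\documentclass{lmcs}

\keywords{dynamic logic, G\"odel logic, coalgebra, completeness, modal $\mu$-calculus}

\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newcommand{\alg}[1]{\mathbf{#1}}
\newcommand{\func}[1]{\mathsf{#1}}
\newcommand{\sem}[1]{[\![{#1}]\!]}
\newcommand{\diam}[1]{\langle {#1} \rangle}
\renewcommand{\phi}{\varphi}
\newcommand{\lra}{\leftrightarrow}
\newcommand{\Eq}{\mathsf{Eq}}
\newcommand{\Ax}{\mathsf{Ax}}
\newcommand{\FLew}{\mathsf{FL}_{\mathrm{ew}}}
\newcommand{\PDLc}{\mathsf{PDL}_{\mathrm{c}}}
\newcommand{\PDLw}{\mathsf{PDL}_{\mathrm{w}}}
\newcommand{\GLm}{\mathsf{GL}^{-}}
\newcommand{\muG}{\mu\mathsf{G}}
\newcommand{\EXP}{\textsc{ExpTime}}
\newcommand{\inv}{{\sim}}

\begin{document}

\title[G\"odel-valued dynamic logics]{G\"odel-valued dynamic logics:\\ Completeness and decidability via orbits and cuts}
\author{Claude}
\date{Autonomous unpublished manuscript}

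\begin{abstract}
We study dynamic logics with tests and iteration whose formulas take values in an infinite algebra of truth-degrees. For a class of algebras containing the standard G\"odel chain $[0,1]$ with the Baaz projection, we prove that one-step completeness of a coalgebraic modal logic implies completeness of its dynamic extension. We obtain finite complete Hilbert systems for G\"odel-valued PDL, over crisp and over weighted frames, and for G\"odel-valued dual-free game logic. Both versions of PDL are \EXP-complete. We then prove \EXP-completeness for a G\"odel-valued $\mu$-calculus with arbitrary alternation of fixpoints, in which implication and the projection are applied only to sentences. It contains game logic with dual and iteration over strategic models. None of these results assumes that suprema and infima are attained.
\end{abstract}

\maketitle

\section*{Introduction}

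\emph{Propositional dynamic logic} (PDL) \cite{FL79} and \emph{game logic} \cite{Par85} describe what can be achieved by running a program or playing a game. Much of their strength comes from iteration, which lets one modality refer to arbitrarily long computations. In their many-valued versions, propositions and transitions carry degrees from an algebra $\alg{A}$. Hansen and Poiger \cite{HP25} give a coalgebraic framework for these logics and prove strong completeness when $\alg{A}$ is finite and iteration is absent. They name the removal of each restriction as an open problem, and regard the case of infinite $\alg{A}$ as currently out of reach.

In this paper, we remove both restrictions for the standard G\"odel chain, expanded by the Baaz projection $\Delta$. Strong completeness fails once iteration is present, so we work with finitely many global premises. Among the three standard fuzzy algebras, the G\"odel chain is the only one for which such a theorem can hold with a decidable set of axioms. For the \L ukasiewicz and product algebras, finite global consequence is not recursively enumerable even in basic modal logic \cite{Vid22}.

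The G\"odel case cannot be settled by finite models. For instance, the formula
\[
[a^*]\neg\neg p \rightarrow \neg\neg[a^*]p
\]
holds in every model that uses finitely many degrees. It fails on an infinite path along which the value of $p$ is positive and tends to $0$. With nested fixpoints, a formula can demand that many such limits exist on all branches of a model and stand in a prescribed order.

Our main results are the following.
\begin{enumerate}
\item[(i)] Over every \emph{orbit-primal} algebra (Definition~\ref{def:orbit-primal}), one-step completeness implies completeness of the dynamic logic with tests and iteration (Theorem~\ref{thm:completeness}).
\item[(ii)] G\"odel-valued PDL with boxes and diamonds has a finite complete Hilbert system and is \EXP-complete, over crisp and over weighted frames (Corollary~\ref{cor:calculi} and Theorem~\ref{thm:pdl-exp}). G\"odel-valued dual-free game logic also has a finite complete system.
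\item[(iii)] The G\"odel-valued $\mu$-calculus $\muG$, which allows arbitrary alternation of fixpoints, is \EXP-complete (Theorem~\ref{thm:mu}). Hence G\"odel-valued game logic with dual and iteration is decidable over strategic models (Corollary~\ref{cor:game}).
\end{enumerate}
A special case of (ii) is that finite global consequence in the basic G\"odel modal logics is decidable. As far as we know, this was open for models in which suprema and infima need not be attained.

For (i) and (ii) we replace the finite canonical model by an infinite one that has finitely many orbits under the automorphisms of the algebra. Result (iii) needs a different argument, since least and greatest fixpoints have to be verified together at infinitely many thresholds. We show that finitely many thresholds per state suffice, and we use the Borel--Cantelli lemma to turn the resulting description back into a real-valued model.

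The results have limits. The calculi use $\Delta$, we give no calculus for game logic with dual, and recursion in $\muG$ may not pass through $\rightarrow$ or $\Delta$.

\textbf{Related work.}
Completeness for finitely-valued PDL is proved in \cite{Teh14,Sed20}, and for a two-valued PDL with natural-number costs in \cite{MP26}. G\"odel modal logics without iteration are axiomatised in \cite{CR15,RV21} and, with $\Delta$, in \cite{BFK23}. Their validity problems are decidable \cite{CMRR17}. Global premises are handled in \cite{BDP14} for witnessed models, by automata over order types. The closest earlier work is that of Aguilera, Di\'eguez, Fern\'andez-Duque and McLean \cite{ADFM22a,ADFM22b}. They prove decidability and completeness for G\"odel linear temporal logic by quasimodels built from chains of types, and their calculus uses a connective interdefinable with $\Delta$. They do not treat branching programs or the full alternation of fixpoints.

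Several ideas below come from elsewhere. The treatment of iteration in Section~\ref{sec:completeness} follows Kozen and Parikh \cite{KP81,Par85}, in the coalgebraic form given by Hansen and Kupke \cite{HK15}, and the algorithm there adapts Pratt's elimination method \cite{Pra79}. Counting orbits instead of points is the principle behind sets with atoms \cite{BKL14}. Cutting a lattice-valued fixpoint formula into two-valued ones is familiar from multi-valued model checking \cite{BG04}.

\section{Preliminaries}\label{sec:prelim}

We fix notation for truth-degrees (Subsection~\ref{sub:degrees}) and for predicate liftings (Subsection~\ref{sub:liftings}).

\subsection{Truth-degrees}\label{sub:degrees}

Throughout, $\alg{A}$ is a complete $\FLew$-algebra, possibly with further operations. That is, $A$ is a complete lattice with a commutative monoid operation $\odot$ whose unit is the top element $1$, and with a residuum $\rightarrow$ satisfying $x\odot y\le z \Leftrightarrow x\le y\rightarrow z$. We put $\neg x = x\rightarrow 0$. The \emph{projection} $\Delta$ sends $1$ to $1$ and all other elements to $0$. Operations are applied to functions pointwise.

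\begin{defi}[\textsf{The G\"odel algebra}]
The algebra $\alg{G}$ has carrier $[0,1]$ and operations $\wedge=\odot=\min$, $\vee=\max$, $0$, $1$, $\Delta$ and $\rightarrow$, where $x\rightarrow y$ is $1$ if $x\le y$ and is $y$ otherwise. The terms
\[
x\preceq y \;=\; \Delta(x\rightarrow y), \qquad x\prec y \;=\; \neg(y\preceq x)
\]
define the characteristic functions of $\le$ and $<$. We write $\inv x$ for $1-x$, which is not an operation of $\alg{G}$.
\end{defi}

The tautologies of $\alg{G}$ are derivable from finitely many axiom schemes by modus ponens and the rule $\phi/\Delta\phi$ \cite{Baa96}.

\subsection{Predicate liftings}\label{sub:liftings}

As in \cite{HK15}, we assume that transition structures can be joined.

\begin{defi}[\textsf{Modal signatures}]
A \emph{modal signature} consists of a functor $\func{F}$ on sets, a finite set $\Lambda$ of natural transformations $\lambda_X\colon A^X\to A^{\func{F}X}$ with monotone components, and operations $\bigsqcup$ sending non-empty subsets of $\func{F}X$ to elements of $\func{F}X$. Each $\lambda\in\Lambda$ is declared \emph{diamond-like} or \emph{box-like}, and satisfies, respectively,
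\[
\lambda_X(\sigma)\big(\textstyle\bigsqcup T\big)=\bigvee_{t\in T}\lambda_X(\sigma)(t)
\qquad\text{or}\qquad
\lambda_X(\sigma)\big(\textstyle\bigsqcup T\big)=\bigwedge_{t\in T}\lambda_X(\sigma)(t).
\]
\end{defi}

\begin{exa}\label{ex:signatures}
The following signatures appear in \cite{HP25}. In each of them $\bigsqcup$ is union or pointwise join.
\begin{enumerate}
\item \emph{Crisp frames.} Here $\func{F}X$ is the powerset of $X$. The liftings $\Diamond$ and $\Box$ send $\sigma$ and $Z\subseteq X$ to $\bigvee_{y\in Z}\sigma(y)$ and $\bigwedge_{y\in Z}\sigma(y)$.
\item \emph{Weighted frames.} Here $\func{F}X=A^X$. The liftings $\Diamond$ and $\Box$ send $\sigma$ and $\rho\in A^X$ to $\bigvee_y \rho(y)\odot\sigma(y)$ and $\bigwedge_y \rho(y)\rightarrow\sigma(y)$.
\item \emph{Monotone neighbourhood frames.} Here $\func{F}X$ is the set of monotone maps $N\colon A^X\to A$. There is one diamond-like lifting, which sends $\sigma$ and $N$ to $N(\sigma)$. \hfill $\blacksquare$
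\end{enumerate}
\end{exa}

\section{Dynamic logics over orbit-primal algebras}\label{sec:framework}

We first describe the algebras to which the completeness theorem applies (Subsection~\ref{sub:orbit}), and then the logics and their calculi (Subsection~\ref{sub:syntax}).

\subsection{Orbit-primal algebras}\label{sub:orbit}

Let $\Pi$ be a group of automorphisms of $\alg{A}$. It acts coordinatewise on $A^P$ for every finite set $P$. A subset $W\subseteq A^P$ is \emph{invariant} if it is a union of orbits. A map $f\colon W\to A$ is \emph{equivariant} if $f(\pi v)=\pi f(v)$ for all $\pi\in\Pi$ and $v\in W$. We write $\Eq(W)$ for the set of equivariant maps. Automorphisms preserve the order, and therefore all joins and meets.

\begin{defi}[\textsf{Orbit-primal algebras}]\label{def:orbit-primal}
The algebra $\alg{A}$ is \emph{orbit-primal} if it has a group $\Pi$ of automorphisms such that, for every finite $P$, there are finitely many orbits in $A^P$ and every equivariant map $A^P\to A$ is a term function.
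\end{defi}

In such an algebra, $\Delta$ is a term function. So is the characteristic function $\chi_U$ of every invariant set $U$.

\begin{exa}\label{ex:orbit-primal}
The following algebras are orbit-primal.
\begin{enumerate}
\item The algebra $\alg{G}$, with the group of all increasing bijections of $[0,1]$. The orbit of $v$ is its \emph{order type}: the way its coordinates, $0$ and $1$ are ordered. The stabiliser of $v$ fixes only these numbers. So on each orbit $O$, an equivariant map agrees with some $x_O$ which is a coordinate, $0$ or $1$. The function $\chi_O$ is a conjunction of comparisons, and the map equals the term function $\bigvee_O(\chi_O\wedge x_O)$.
\item The expansion of $\alg{G}$ by $\inv$ and $\tfrac12$, with the increasing bijections that commute with $\inv$. The argument is the same.
\item Every finite $\FLew$-algebra with $\Delta$ and all constants, with the trivial group. \hfill $\blacksquare$
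\end{enumerate}
\end{exa}

\begin{lem}\label{lem:finite}
Let $\alg{A}$ be orbit-primal and let $W\subseteq A^P$ be invariant. Then $\Eq(W)$ is finite and closed under the operations of $\alg{A}$, and each of its members is the restriction of a term function.
\end{lem}

\begin{proof}
An equivariant map $f$ is determined by its values at one point $v$ of each orbit, and $f(v)$ is fixed by the stabiliser of $v$. Distinct elements $b$ fixed by this stabiliser give pairs $(v,b)$ in distinct orbits, so there are finitely many of them. Closure holds because $\Pi$ consists of automorphisms. Finally, extending $f$ by $0$ gives an equivariant map on $A^P$.
\end{proof}

\subsection{Syntax, semantics and calculus}\label{sub:syntax}

Fix a modal signature and a set of operation symbols. For every $n$-ary symbol $O$ and every $\lambda\in\Lambda$, fix a \emph{template} $\tau_{O,\lambda}$. This is an expression built from one variable $\omega$ by $\wedge$, $\vee$ and unary modalities $\diam{1},\dots,\diam{n}$. For every $\lambda$, also fix a term $t_\lambda(x,y)$ that is monotone in $y$. In the terminology of \cite{HP25}, the operations and the test are \emph{reducible}, through positive templates.

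\begin{defi}[\textsf{Formulas \& actions}]
Formulas and actions are given by
\[
\phi ::= p \mid o(\phi,\dots,\phi) \mid \diam{\alpha}^\lambda\phi,
\qquad
\alpha ::= a \mid O(\alpha,\dots,\alpha) \mid \phi? \mid \alpha^*,
\]
where $p$ is a propositional variable, $o$ an operation of $\alg{A}$ and $a$ an atomic action.
\end{defi}

We write $\tau_{O,\lambda}[\vec\alpha,\phi]$ for the result of replacing $\omega$ by $\phi$ and $\diam{j}$ by $\diam{\alpha_j}^\lambda$. We use the same notation with a function in place of $\phi$.

\begin{defi}[\textsf{Models}]
A \emph{model} consists of a set $X$, a map $\gamma_a\colon X\to\func{F}X$ for each atomic action, and a function $\sem{p}\in A^X$ for each variable. Connectives are interpreted pointwise, and $\sem{\diam{\alpha}^\lambda\phi}=\diam{\alpha}^\lambda\sem{\phi}$, where the monotone maps $\diam{\alpha}^\lambda\colon A^X\to A^X$ are defined by
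\[
\diam{a}^\lambda\sigma=\lambda_X(\sigma)\circ\gamma_a,\qquad
\diam{O(\vec\alpha)}^\lambda\sigma=\tau_{O,\lambda}[\vec\alpha,\sigma],\qquad
\diam{\psi?}^\lambda\sigma=t_\lambda(\sem{\psi},\sigma).
\]
For diamond-like $\lambda$, the function $\diam{\alpha^*}^\lambda\sigma$ is the least fixpoint of $h\mapsto\sigma\vee\diam{\alpha}^\lambda h$. For box-like $\lambda$, it is the greatest fixpoint of $h\mapsto\sigma\wedge\diam{\alpha}^\lambda h$.
\end{defi}

We write $\Gamma\models\phi$ if $\phi$ is constantly $1$ in every model in which all members of $\Gamma$ are constantly $1$.

\begin{exa}[\textsf{G\"odel-valued PDL}]\label{ex:pdl}
Let $\alg{A}=\alg{G}$, and write $\diam{\alpha}$ and $[\alpha]$ for the modalities given by $\Diamond$ and $\Box$. Composition has the template $\diam{1}\diam{2}\omega$. Choice has the template $\diam{1}\omega\vee\diam{2}\omega$ for $\Diamond$ and $\diam{1}\omega\wedge\diam{2}\omega$ for $\Box$. Over weighted frames, the test terms are $x\wedge y$ and $x\rightarrow y$, and we call the logic $\PDLw$. Over crisp frames, they are $\Delta x\wedge y$ and $\Delta x\rightarrow y$, and we call the logic $\PDLc$.

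This is the usual relational semantics. Each program $\alpha$ has a relation $R_\alpha$. Choice is join, composition is $\bigvee_y R_\alpha(x,y)\wedge R_\beta(y,z)$, and a test $\psi?$ is the diagonal with weights $\sem{\psi}$ or $\Delta\sem{\psi}$. Iteration is the join of all powers, because diamonds preserve joins and boxes preserve meets. \hfill $\blacksquare$
\end{exa}

\begin{exa}[\textsf{Dual-free game logic}]\label{ex:gl}
Over monotone neighbourhood frames, take composition, the two choices $\diam{1}\omega\vee\diam{2}\omega$ and $\diam{1}\omega\wedge\diam{2}\omega$, and the test term $x\odot y$. We call this logic $\GLm$. In \cite{HP25}, iteration is the join of the finite powers. On these frames that join need not be a fixpoint, and we follow \cite{Par85} in using the least fixpoint. \hfill $\blacksquare$
\end{exa}

From now on $\alg{A}$ is orbit-primal. A \emph{rank-1 formula} is an $\alg{A}$-term in expressions $\heartsuit^\lambda s$, where $s$ is a propositional term. Let $\Ax$ be a set of rank-1 formulas that are valid in all models.

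\begin{defi}[\textsf{The calculus}]\label{def:calculus}
We write $\Gamma\vdash\phi$ if $\phi$ is derivable from $\Gamma$ by the following axioms and rules.
\begin{itemize}
\item[(P)] All instances of $\alg{A}$-tautologies, modus ponens, and $\phi/\Delta\phi$.
\item[(M)] From $\phi\rightarrow\psi$ infer $\diam{\alpha}^\lambda\phi\rightarrow\diam{\alpha}^\lambda\psi$.
\item[(A)] All instances of $\Ax$, with $\heartsuit^\lambda$ read as $\diam{a}^\lambda$ for an atomic action $a$.
\item[(R)] $\diam{O(\vec\alpha)}^\lambda\phi\lra\tau_{O,\lambda}[\vec\alpha,\phi]$ and $\diam{\psi?}^\lambda\phi\lra t_\lambda(\psi,\phi)$.
\item[(I)] For diamond-like $\lambda$, the axiom $(\phi\vee\diam{\alpha}^\lambda\diam{\alpha^*}^\lambda\phi)\rightarrow\diam{\alpha^*}^\lambda\phi$ and the rule
\[
\text{from } (\phi\vee\diam{\alpha}^\lambda\psi)\rightarrow\psi \text{ infer } \diam{\alpha^*}^\lambda\phi\rightarrow\psi.
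\]
For box-like $\lambda$, the same with $\wedge$ for $\vee$ and with the implications reversed.
\end{itemize}
\end{defi}

The axioms are valid, and each rule preserves being constantly $1$ in a model. So the calculus is sound.

The hypothesis of the completeness theorem is the finite one-step completeness of \cite{HP25}, with finitely many orbits in place of finitely many points.

\begin{defi}[\textsf{One-step completeness}]\label{def:one-step}
Let $P$ be finite and let $W\subseteq A^P$ be non-empty and invariant. A \emph{one-step valuation} on $W$ is a map $H\colon\Lambda\times\Eq(W)\to A$ which is monotone in its second argument and gives every member of $\Ax$ the value $1$, however the variables are interpreted in $\Eq(W)$. Here $\heartsuit^\lambda s$ is evaluated as $H(\lambda,s)$.

The set $\Ax$ is \emph{one-step complete} if for all such $W$ and $H$ there is $t\in\func{F}W$ with $\lambda_W(f)(t)=H(\lambda,f)$ for all $\lambda$ and all $f\in\Eq(W)$.
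\end{defi}

\section{Completeness via orbit-finite canonical models}\label{sec:completeness}

The aim of this section is the following theorem, which we apply in Subsection~\ref{sub:applications}.

\begin{thm}[\textsf{Completeness}]\label{thm:completeness}
Let $\alg{A}$ be orbit-primal and let $\Ax$ be one-step complete. Then for every finite set $\Gamma$ and every formula $\phi$,
\[
\Gamma\models\phi \quad\Longleftrightarrow\quad \Gamma\vdash\phi .
\]
\end{thm}

Fix $\Gamma$ and $\phi_0$ with $\Gamma\nvdash\phi_0$. Until the end of the proof, `derivable' and $\vdash$ refer to derivability from $\Gamma$.

\subsection{Consistent orbits}

Suppose that $\psi_1,\dots,\psi_n$ are derivable and that $\psi$ is a propositional consequence of them over $\alg{A}$. Then $(\Delta\psi_1\wedge\dots\wedge\Delta\psi_n)\rightarrow\psi$ is an instance of a tautology, so $\psi$ is derivable. We use this without further mention.

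Let $S$ be a finite set of formulas. A term $t$ with one variable for each member of $S$ defines a function on $A^S$. Substituting the members of $S$ for their variables turns it into a formula $t[S]$. An orbit $O\subseteq A^S$ is \emph{consistent} if $\neg\chi_O[S]$ is not derivable. Let $W_S$ be the union of the consistent orbits.

\begin{lem}\label{lem:reflect}
Let $S\subseteq S'$ be finite sets of formulas.
\begin{enumerate}
\item The formula $t[S]$ is derivable if and only if $t(v)=1$ for all $v\in W_S$.
\item Restriction maps $W_{S'}$ onto $W_S$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) If $t$ is $1$ on $W_S$, then $t[S]$ is a propositional consequence of the finitely many derivable formulas $\neg\chi_O[S]$ with $O$ inconsistent. Conversely, let $t[S]$ be derivable and let $t(v)\neq1$. By equivariance, $t\ne1$ on the whole orbit $O$ of $v$. So $\neg\chi_O[S]$ is a propositional consequence of $t[S]$, and $v\notin W_S$.

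(2) The image $U$ of $W_{S'}$ is invariant. By (1), a term over $S$ is $1$ on $U$ if and only if it is $1$ on $W_S$. Apply this to $\chi_U$ and to $\chi_{W_S}$.
\end{proof}

\subsection{The canonical model}\label{sub:canonical}

Let $\Sigma$ be the \emph{closure} of $\Gamma\cup\{\phi_0\}$. This is the least superset that is closed under subformulas, including tested formulas, that contains the right-hand side of an axiom (R) whenever it contains the left-hand side, and that contains $\diam{\alpha}^\lambda\diam{\alpha^*}^\lambda\psi$ whenever it contains $\diam{\alpha^*}^\lambda\psi$. It is finite for the usual reason: by induction on $\alpha$, a formula $\diam{\alpha}^\lambda\psi$ generates only finitely many formulas before $\psi$ or a tested formula is reached.

The states of the canonical model are the points of $W=W_\Sigma$. This set is non-empty by Lemma~\ref{lem:reflect}, since $\phi_0$ is not derivable. For $\psi\in\Sigma$, let $\overline\psi\in\Eq(W)$ be the projection $v\mapsto v(\psi)$. For $f\in\Eq(W)$, choose a term $t$ that restricts to $f$ and put $\hat f=t[\Sigma]$. Lemma~\ref{lem:reflect} gives
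\begin{equation}\label{eq:hat}
f\le g \;\Leftrightarrow\; {\vdash \hat f\rightarrow\hat g},
\qquad
\vdash \widehat{o(f_1,\dots,f_n)}\lra o(\hat f_1,\dots,\hat f_n),
\qquad
\vdash \widehat{\overline\psi}\lra\psi .
\end{equation}
We interpret a variable $p\in\Sigma$ by $\overline p$, and all other variables arbitrarily. The next lemma provides the transitions.

\begin{lem}\label{lem:atomic}
For each atomic action $a$ there is a map $\gamma_a\colon W\to\func{F}W$ with the following properties, for all $\lambda\in\Lambda$.
\begin{enumerate}
\item[(a)] If $f\in\Eq(W)$, then $g=\diam{a}^\lambda f$ belongs to $\Eq(W)$. Moreover $\vdash\diam{a}^\lambda\hat f\rightarrow\hat g$ if $\lambda$ is diamond-like, and $\vdash\hat g\rightarrow\diam{a}^\lambda\hat f$ if $\lambda$ is box-like.
\item[(b)] If $\diam{a}^\lambda\psi\in\Sigma$, then $\diam{a}^\lambda\overline\psi=\overline{\diam{a}^\lambda\psi}$.
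\end{enumerate}
\end{lem}

\begin{proof}
Let $\Sigma'$ consist of $\Sigma$ and all formulas $\diam{a}^\lambda\hat f$ with $\lambda\in\Lambda$ and $f\in\Eq(W)$. It is finite by Lemma~\ref{lem:finite}. For $u\in W_{\Sigma'}$ put $H_u(\lambda,f)=u(\diam{a}^\lambda\hat f)$.

We check that $H_u$ is a one-step valuation. Monotonicity follows from \eqref{eq:hat}, rule (M) and Lemma~\ref{lem:reflect}. Next, take a member of $\Ax$ and substitute formulas $\hat f_i$ for its variables. By \eqref{eq:hat} and (M), the argument of each modality in this instance may be replaced by the formula $\hat f$ for the corresponding $f\in\Eq(W)$. The result is a derivable term over $\Sigma'$, so it has value $1$ at $u$.

Choose $t_u\in\func{F}W$ realising $H_u$, and put
\[
\gamma_a(v)=\bigsqcup\{t_u \mid u\in W_{\Sigma'},\ u{\restriction}_\Sigma=v\}.
\]
The set is non-empty by Lemma~\ref{lem:reflect}(2). For diamond-like $\lambda$ we obtain
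\begin{equation}\label{eq:sup}
(\diam{a}^\lambda f)(v)=\bigvee\{u(\diam{a}^\lambda\hat f) \mid u\in W_{\Sigma'},\ u{\restriction}_\Sigma=v\}.
\end{equation}
An automorphism $\pi$ maps the extensions of $v$ onto those of $\pi v$ and preserves joins. So \eqref{eq:sup} defines an equivariant function $g$. We have $u(\diam{a}^\lambda\hat f)\le g(u{\restriction}_\Sigma)$ for all $u\in W_{\Sigma'}$, and Lemma~\ref{lem:reflect}(1) gives (a). If $f=\overline\psi$ and $\diam{a}^\lambda\psi\in\Sigma$, then every term of the join \eqref{eq:sup} equals $v(\diam{a}^\lambda\psi)$, which gives (b). The box-like case is the same with meets.
\end{proof}

\begin{lem}[\textsf{Truth lemma}]\label{lem:truth}
In the canonical model, $\sem{\psi}=\overline\psi$ for all $\psi\in\Sigma$.
\end{lem}

\begin{proof}
We prove this together with the statements (a) and (b) of Lemma~\ref{lem:atomic} for all actions occurring in $\Sigma$, by simultaneous induction on formulas and actions. We treat a diamond-like $\lambda$ and omit it from the notation. The box-like case is order-dual.

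\textbf{Formulas.} Variables are immediate. For a connective, Lemma~\ref{lem:reflect} shows that $\overline{o(\psi_1,\dots,\psi_n)}=o(\overline{\psi_1},\dots,\overline{\psi_n})$. For $\diam{\alpha}\psi$, use the claim for $\psi$ and (b) for $\alpha$.

\textbf{Tests.} By induction, $\diam{\psi?}f=t_\lambda(\overline\psi,f)$. Both (a) and (b) follow from (R) and \eqref{eq:hat}.

\textbf{Operations.} Let $\alpha=O(\vec\alpha)$. An induction on the subtemplates $\tau$ of $\tau_{O,\lambda}$ shows that $g=\tau[\vec\alpha,f]$ is equivariant and that $\vdash\tau[\vec\alpha,\hat f]\rightarrow\hat g$. The step for $\wedge$ and $\vee$ uses \eqref{eq:hat}, and the step for $\diam{j}$ uses (M) and (a) for $\alpha_j$. If $\diam{\alpha}\psi\in\Sigma$, then all formulas $\tau[\vec\alpha,\psi]$ lie in $\Sigma$. The same induction, using (b) for $\alpha_j$, shows that $\tau[\vec\alpha,\overline\psi]=\overline{\tau[\vec\alpha,\psi]}$. Now (a) and (b) follow from (R).

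\textbf{Iteration.} Let $f\in\Eq(W)$. By (a) for $\alpha$, the monotone map $h\mapsto f\vee\diam{\alpha}h$ sends the finite set $\Eq(W)$ into itself. Iterating it from $0$ therefore reaches its least fixpoint $g=\diam{\alpha^*}f$ inside $\Eq(W)$. By (a) for $\alpha$ and \eqref{eq:hat}, we have $\vdash(\hat f\vee\diam{\alpha}\hat g)\rightarrow\hat g$. The rule in (I) gives $\vdash\diam{\alpha^*}\hat f\rightarrow\hat g$, which is (a).

For (b), let $\diam{\alpha^*}\psi\in\Sigma$, and put $k=\overline{\diam{\alpha^*}\psi}$ and $g=\diam{\alpha^*}\overline\psi$. The axiom in (I) and (b) for $\alpha$ give $\overline\psi\vee\diam{\alpha}k\le k$, so $g\le k$. Statement (a) with $f=\overline\psi$ gives $\vdash\diam{\alpha^*}\psi\rightarrow\hat g$, so $k\le g$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:completeness}]
By Lemma~\ref{lem:reflect}, each member of $\Gamma$ has value $1$ at all $v\in W$, while $v(\phi_0)\ne1$ for some $v\in W$. By Lemma~\ref{lem:truth}, the canonical model shows that $\Gamma\not\models\phi_0$.
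\end{proof}

\subsection{Applications}\label{sub:applications}

For weighted frames over $\alg{G}$, let $\Ax_{\mathrm w}$ consist of
\begin{align*}
&\text{(G1)}\quad \Diamond(p\vee q)\lra(\Diamond p\vee\Diamond q), \qquad \neg\Diamond0,\\
&\text{(G2)}\quad \Box(p\wedge q)\lra(\Box p\wedge\Box q), \qquad \Box1,\\
&\text{(G3)}\quad \Diamond(p\preceq q)\rightarrow(\Box p\rightarrow\Diamond q),\\
&\text{(G4)}\quad \Diamond(p\prec q)\rightarrow\big((\Box p\prec\Diamond q)\vee\Diamond q\big),\\
&\text{(G5)}\quad (\Diamond p\rightarrow\Box q)\rightarrow\Box(p\rightarrow q).
\end{align*}
For crisp frames, let $\Ax_{\mathrm c}$ consist of these together with
\[
\text{(C1)}\quad \Diamond\Delta p\rightarrow\Delta\Diamond p,
\qquad\qquad
\text{(C2)}\quad \Diamond(p\prec q)\rightarrow(\Box p\prec\Diamond q).
\]
Axioms (G1), (G2) and (G5) are valid principles of the G\"odel modal logic of \cite{CR15}. For the others, consider a successor $y$ with weight $r$. If $p(y)\le q(y)$, then $r\wedge\Box p\le r\wedge q(y)\le\Diamond q$, which gives (G3). Suppose $p(y)<q(y)$. If $r\le q(y)$, then $r\le\Diamond q$. If $r>q(y)$ or $r=1$, then $\Box p\le p(y)<q(y)\le\Diamond q$. This gives (G4) and (C2). Axiom (C1) is clear on crisp frames.

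\begin{prop}\label{prop:one-step}
The sets $\Ax_{\mathrm w}$ and $\Ax_{\mathrm c}$ are one-step complete for weighted and crisp frames over $\alg{G}$, respectively. The empty set is one-step complete for monotone neighbourhood frames over every orbit-primal algebra.
\end{prop}

\begin{proof}
For neighbourhood frames, a one-step valuation $H$ is realised by the map $N(\sigma)=\bigvee\{H(f)\mid f\in\Eq(W),\ f\le\sigma\}$.

For the other two cases, write $d(f)=H(\Diamond,f)$ and $b(f)=H(\Box,f)$. For $u\in W$, let $\rho(u)$ be the largest $r$ such that
\[
r\wedge f(u)\le d(f) \quad\text{and}\quad r\wedge b(f)\le f(u) \qquad\text{for all } f\in\Eq(W).
\]
It exists by residuation. In the crisp case, replace $\rho$ by $\Delta\rho$. Then $\Diamond_W(f)(\rho)\le d(f)$ and $\Box_W(f)(\rho)\ge b(f)$. We prove the converse inequalities, one orbit at a time.

Fix an orbit $O\subseteq W$. A point $u\in O$ is determined by the increasing list $0=u_0<u_1<\dots<u_k=1$ of its coordinates together with $0$ and $1$, and every such list occurs. Let $c_i$ and $c_i'$ be the members of $\Eq(W)$ that equal $u_i$ on $O$ and are $0$, respectively $1$, elsewhere. Put
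\[
d_i=d(c_i),\qquad b_i=b(c_i'),\qquad e=d_k .
\]
Every $f\in\Eq(W)$ equals some $u_i$ on $O$, and then $c_i\le f\le c_i'$. Moreover $f$ is the join of these functions $c_i$, and the meet of these functions $c_i'$, as $O$ varies. By (G1) and (G2), it therefore suffices to prove
\begin{equation}\label{eq:goal}
\bigvee_{u\in O}\rho(u)\wedge u_i\ \ge\ d_i
\qquad\text{and}\qquad
\bigwedge_{u\in O}\rho(u)\rightarrow u_i\ \le\ b_i .
\end{equation}

The numbers $d_i$ and $b_i$ are non-decreasing in $i$, with $d_0=0$ and $b_k=1$. Note that $c_k$ is the characteristic function of $O$. We apply (G3) to $(p,q)=(c_i',c_i)$, axiom (G4) to $(c_i',c_{i+1})$, and (G5) to $(c_k,c_i')$. This gives
\begin{equation}\label{eq:facts}
e\wedge b_i\le d_i,\qquad
(b_i<d_{i+1}\ \text{ or }\ d_{i+1}=e),\qquad
(b_i<e\ \text{ or }\ b_i=1).
\end{equation}
If $e=0$, then all $d_i$ are $0$ and all $b_i$ are $1$, and \eqref{eq:goal} is trivial. So assume $e>0$. In the weighted case, take any $r$ with $0<r<e$. In the crisp case, (C1) gives $e=1$ and (C2) gives $b_i<d_{i+1}$, and we take $r=1$. Put
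\[
L_i=r\wedge b_i,\qquad
U_i=\begin{cases} d_i&\text{if } d_i<e,\\ 1&\text{if } d_i=e.\end{cases}
\]
Both sequences are non-decreasing, and $U_0=0$, $U_k=1$. In both cases \eqref{eq:facts} and the choice of $r$ give $L_i\le U_i$ and $L_i<U_{i+1}$. For any numbers $0\le s_0<s_1<\dots<s_k=1$, put $u_i=(1-s_i)L_i+s_iU_i$. Then $u_0=0$, $u_k=1$ and
\[
u_{i+1}-u_i\ \ge\ (s_{i+1}-s_i)(U_{i+1}-L_i)\ >\ 0 .
\]
So this list is a point $u\in O$. It satisfies $r\wedge u_i\le d_i$ and $r\wedge b_i\le u_i$ for all $i$. If $f$ equals $u_i$ on $O$, then $d_i\le d(f)$ and $b(f)\le b_i$. Hence $\rho(u)\ge r$.

Choosing $s_i$ close to $1$ and $r$ close to $e$ gives the first inequality of \eqref{eq:goal}. The second is trivial if $b_i=1$. Otherwise $b_i<e$ and $i<k$. Choose $r>b_i$ and $s_i$ close to $0$. Then $u_i<r$ and $u_i$ is close to $b_i$, so $\rho(u)\rightarrow u_i=u_i$ is close to $b_i$.
\end{proof}

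\begin{cor}\label{cor:calculi}
The calculus of Definition~\ref{def:calculus} is sound and complete for finite global consequence in $\PDLw$ with $\Ax_{\mathrm w}$, in $\PDLc$ with $\Ax_{\mathrm c}$, and in $\GLm$ with no further axioms. Over $\alg{G}$, each of the three systems consists of finitely many schemes and rules.
\end{cor}

The canonical model also leads to an algorithm.

\begin{thm}\label{thm:pdl-exp}
Validity and finite global consequence in $\PDLw$ and $\PDLc$ are \EXP-complete.
\end{thm}

\begin{proof}
The closure $\Sigma$ of $\Gamma\cup\{\phi\}$ has size $n$ linear in the input. Call $v\in[0,1]^\Sigma$ \emph{locally correct} if it gives $\Gamma$ the value $1$, respects the connectives, and satisfies the axioms (R) and (I) for the modal formulas in $\Sigma$. Let $R_a(v,u)$ be the largest $r$ with
\[
r\wedge u(\psi)\le v(\diam{a}\psi)
\quad\text{and}\quad
r\wedge v([a]\psi')\le u(\psi')
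\]
for all $\diam{a}\psi$ and $[a]\psi'$ in $\Sigma$. In the crisp case, apply $\Delta$ to this value. For an invariant set $W$ of locally correct points, define relations $R^W_\alpha$ on $W$ as in Example~\ref{ex:pdl}, reading each tested formula from its coordinate. Call $W$ \emph{good} if, for all $v\in W$ and all modal formulas in $\Sigma$,
\begin{equation}\label{eq:good}
v(\diam{\alpha}\psi)\le\bigvee_{u\in W}R^W_\alpha(v,u)\wedge u(\psi),
\qquad
v([\alpha]\psi)\ge\bigwedge_{u\in W}R^W_\alpha(v,u)\rightarrow u(\psi).
\end{equation}
Local correctness gives the opposite inequalities, by induction on $\alpha$ and, for iteration, on the exponent. So a good set is a model in which each formula of $\Sigma$ evaluates to its coordinate. The set $W_\Sigma$ of Subsection~\ref{sub:canonical} is good, because its transitions lie below the relations $R_a$ and Lemma~\ref{lem:truth} holds.

Enlarging $W$ preserves \eqref{eq:good} at a given $v$. So if we start from all locally correct points and repeatedly delete the orbits at which \eqref{eq:good} fails, we end with the greatest good set. We have $\Gamma\models\phi$ exactly when $v(\phi)=1$ throughout this set.

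There are $2^{O(n\log n)}$ order types of triples of points. Each $R^W_\alpha$ is equivariant, and can be stored as a table indexed by order types of pairs. A join or meet over one argument can be read off from such a table: a coordinate lying strictly between two consecutive remaining values contributes the upper, respectively lower, one of them. The joins of the first $m$ powers of a relation form an increasing sequence of tables, which stabilises after exponentially many steps. The procedure thus runs in exponential time.

For hardness, write a formula of two-valued PDL using $\neg$, $\wedge$ and boxes, and replace each variable $p$ by $\Delta p$. All subformulas then take values in $\{0,1\}$, and have their classical meaning for the relations $R_a>0$. Validity in two-valued PDL is \EXP-hard \cite{FL79}.
\end{proof}

\section{Decidability with alternating fixpoints}\label{sec:mu}

The proof of Lemma~\ref{lem:truth} needs all modalities inside an iteration to be of the same kind. The dual operation of game logic destroys this property. In this section, we prove decidability for a logic in which least and greatest fixpoints alternate freely.

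\subsection{The logic and its systems}

\begin{defi}[\textsf{The logic $\muG$}]
The formulas of $\muG$ are given by
\[
\phi ::= p\mid Z\mid 0\mid 1\mid \phi\wedge\phi\mid\phi\vee\phi\mid\Diamond_a\phi\mid\Box_a\phi\mid\mu Z.\phi\mid\nu Z.\phi\mid \psi\rightarrow\psi'\mid\Delta\psi\mid\inv\psi ,
\]
where $\psi$ and $\psi'$ are \emph{sentences}, that is, have no free fixpoint variables. Formulas are interpreted on crisp frames with valuations in $[0,1]$, and fixpoints are taken in the lattice $[0,1]^X$. A \emph{lattice formula} is one without $\rightarrow$, $\Delta$ and $\inv$.
\end{defi}

The last three connectives may be nested with fixpoints to any depth. We assume that each fixpoint variable is bound by a single subformula, and we measure a formula by its number of distinct subformulas. A subformula is identified with the sentence obtained by replacing its free variables by their binders.

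\begin{thm}[\textsf{Decidability}]\label{thm:mu}
Validity and finite global consequence in $\muG$ are \EXP-complete.
\end{thm}

We first move the connectives $\rightarrow$, $\Delta$ and $\inv$ out of the formulas.

\begin{defi}[\textsf{Systems}]
A \emph{system} $(\Theta,C,C_0)$ consists of the set $\Theta$ of subformulas of finitely many lattice sentences, with $0,1\in\Theta$, and two Boolean combinations $C$ and $C_0$ of inequalities $\theta\le\theta'$ between members of $\Theta$. A \emph{solution} is a model in which $C$ holds at every state and $C_0$ holds at some state.
\end{defi}

\begin{lem}\label{lem:system}
From a finite set $\Gamma$ and a sentence $\phi$ of $\muG$ one can compute, in polynomial time, a system that has a solution if and only if $\Gamma\not\models\phi$.
\end{lem}

\begin{proof}
Working from the inside out, replace each sentence $\psi\rightarrow\psi'$, $\Delta\psi$ or $\inv\psi$ by a fresh variable $q$, and add the definition of $q$ to $C$. For the first two connectives this definition is a Boolean combination of inequalities. For the third it is the equation $q=1-\psi$. Let $C$ also say that the members of $\Gamma$ equal $1$, and let $C_0$ say that $\phi<1$.

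It remains to remove the equations $q=1-\psi$. Represent $x\in[0,1]$ by
\[
x^+=\max(0,2x-1),\qquad x^-=\max(0,1-2x).
\]
This is a bijection onto the pairs in $[0,1]^2$ with minimum $0$. The map $x\mapsto x^+$ preserves all joins and meets, and $x\mapsto x^-$ exchanges them. Induction on formulas and on fixpoint approximants shows that $\sem{\theta}^+=\sem{\theta^+}$ and $\sem{\theta}^-=\sem{\theta^-}$ for lattice sentences $\theta$. Here $\theta^+$ arises by writing $p^+$ for $p$. The sentence $\theta^-$ arises by writing $p^-$ for $p$ and exchanging $\wedge$ with $\vee$, $0$ with $1$, $\Diamond_a$ with $\Box_a$, and $\mu$ with $\nu$.

Now treat $p^+$ and $p^-$ as new variables, and require that one of them is $0$. Replace $\theta\le\eta$ by the conjunction of $\theta^+\le\eta^+$ and $\eta^-\le\theta^-$. Replace $q=1-\psi$ by the conjunction of $q^+=\psi^-$ and $q^-=\psi^+$.
\end{proof}

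\subsection{Cuts}

We use two standard results about the two-valued $\mu$-calculus; see \cite{EJ91,Wil01}.
\begin{itemize}
\item[(F1)] The evaluation game of a two-valued model is a parity game on pairs $(x,\theta)$. Verifier wins from $(x,\theta)$ if $\theta$ is true at $x$, and Falsifier wins otherwise. Each player has one positional strategy that wins from all of that player's winning positions.
\item[(F2)] It is decidable in exponential time whether an alternating parity automaton, possibly with $\varepsilon$-moves, accepts some pointed model. If it does, it accepts a countable tree.
\end{itemize}
A play of the evaluation game stays at $x$ until it reaches a propositional variable, a constant or a formula beginning with a modality, and the winner does not depend on a finite prefix. So (F1) has the following consequence.
\begin{itemize}
\item[(F3)] The truth values at $x$ of all members of $\Theta$ are determined by those of the propositional variables and the formulas $\Diamond_a\theta$, $\Box_a\theta$ in $\Theta$.
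\end{itemize}

For a real-valued model $M$ and $0<z<1$, the \emph{cut} $M_z$ is the two-valued model on the same frame in which $p$ is true at $x$ if and only if $\sem{p}(x)>z$.

\begin{lem}\label{lem:cut}
For every lattice sentence $\theta$,
\[
\sem{\theta}(x)>z \quad\Longrightarrow\quad M_z,x\models\theta \quad\Longrightarrow\quad \sem{\theta}(x)\ge z .
\]
\end{lem}

\begin{proof}
Let $h$ and $k$ be the characteristic functions of $(z,1]$ and $[z,1]$. Regard a lattice formula as a monotone function of the valuation $\vec\sigma$ of all its variables. We claim that $h\circ\theta(\vec\sigma)\le\theta(h\circ\vec\sigma)$.

The map $h$ is monotone, preserves all joins and preserves finite meets. This covers the cases without fixpoints. Now let $F$ and $F'$ be monotone maps with $h\circ F(\sigma)\le F'(h\circ\sigma)$ for all $\sigma$. Transfinite induction shows that $h$ sends each approximant of $\mu F$ below $\mu F'$. Also $h\circ\nu F\le F'(h\circ\nu F)$, so $h\circ\nu F\le\nu F'$. This proves the claim.

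Dually, $\theta(k\circ\vec\sigma)\le k\circ\theta(\vec\sigma)$. Since $h\le k$, we obtain
\[
h\circ\theta(\vec\sigma)\le\theta(h\circ\vec\sigma)\le k\circ\theta(\vec\sigma).
\]
The middle term is the classical meaning of $\theta$ in $M_z$.
\end{proof}

\begin{lem}\label{lem:tree}
A system that has a solution has a solution that is a countable tree, with $C_0$ true at the root.
\end{lem}

\begin{proof}
By Lemma~\ref{lem:cut}, the values of the members of $\Theta$ are determined by their truth values in the cuts $M_z$ with $z$ rational. For each such cut, choose strategies for both players as in (F1). Take a countable set of states that contains a state satisfying $C_0$ and is closed under the moves of all these strategies. The strategies still win in the restricted frame, so restriction preserves all values. Unravelling preserves truth in each cut, and hence all values as well.
\end{proof}

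\subsection{Blueprints}

Fix a system $(\Theta,C,C_0)$. A \emph{type} is a total preorder on $\Theta$ in which $0$ is least, $1$ is greatest and $0<1$. A \emph{gap} of a type is a pair of consecutive equivalence classes, called its \emph{ends}. Every $\theta\in\Theta$ lies either above or below a given gap. When the type comes from real values, we identify a gap with the open interval between its ends.

In a solution, different thresholds in one gap may have different futures. A blueprint records just one future for each gap.

\begin{defi}[\textsf{Blueprints}]\label{def:blueprint}
A \emph{blueprint} is a countable tree with edges labelled by atomic actions and with the following data. Each node has a type. Each edge $x\to y$ has
\begin{itemize}
\item a total preorder on two copies $\{\theta_x\}$ and $\{\theta_y\}$ of $\Theta$, which extends the two types and identifies $0_x$ with $0_y$ and $1_x$ with $1_y$;
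\item a map $m$ from the gaps of $x$ to the gaps of $y$, such that $I$ and $m(I)$ always \emph{overlap}: the lower end of each is strictly below the upper end of the other.
\end{itemize}
For a gap $I$ of $x$ and a descendant $y$ of $x$, let $I_y$ be the gap of $y$ obtained by applying the maps $m$ along the path. Let $M(x,I)$ be the two-valued model on the subtree of $x$ in which $p$ is true at $y$ if and only if $p$ is above $I_y$. We require the following.
\begin{itemize}
\item[(B1)] Every type satisfies $C$, and the type of the root satisfies $C_0$.
\item[(B2)] On each $a$-edge $x\to y$, we have $(\Box_a\theta)_x\le\theta_y$ if $\Box_a\theta\in\Theta$, and $\theta_y\le(\Diamond_a\theta)_x$ if $\Diamond_a\theta\in\Theta$.
\item[(B3)] For all $x$, $I$ and $\theta\in\Theta$, we have $M(x,I),x\models\theta$ if and only if $\theta$ is above $I$.
\end{itemize}
\end{defi}

\begin{exa}
Let $\theta=\nu Z.(p\wedge\Box_aZ)$, and let $C$ say that $\theta=0<p<1$. Each type then has a lower and an upper gap, separated by $p$. Take an infinite path with $p_y<p_x$ on every edge $x\to y$, and let $m$ send both gaps to the upper gap. This is a blueprint. The choice of $m$ says that almost every threshold below $p_x$ is above $p_y$. This is how the blueprint expresses that $p$ tends to $0$. \hfill $\blacksquare$
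\end{exa}

\begin{prop}\label{prop:extract}
A system that has a solution has a blueprint.
\end{prop}

\begin{proof}
Let $M$ be a solution as in Lemma~\ref{lem:tree}. Take the types and the joint preorders from the values in $M$. Then (B1) and (B2) hold.

Only countably many values occur. Choose a sequence $z_0,z_1,\dots$ that is dense in $(0,1)$ and avoids them all. By Lemma~\ref{lem:cut},
\begin{equation}\label{eq:generic}
M_{z_j},y\models\theta \quad\Longleftrightarrow\quad \sem{\theta}(y)>z_j
\end{equation}
for all $j$, $y$ and $\theta\in\Theta$. For a gap $I$, let $z(I)$ be the first term of the sequence that lies in $I$. On an edge $x\to y$, let $m(I)$ be the gap of $y$ that contains $z(I)$. The two gaps overlap. Moreover, $z(m(I))$ occurs no later in the sequence than $z(I)$. Consequently, \emph{along each branch the threshold $z(I_y)$ changes only finitely often}.

To prove (B3), let $\theta$ be above the gap $I$ of $x$. For each $j$, fix a strategy for Verifier in $M_{z_j}$ as in (F1). In the game on $M(x,I)$, let her use at the node $y$ the strategy for the threshold $z(I_y)$.

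We claim that at each position $(y,\eta)$ of a resulting play, $\eta$ is above $I_y$. Suppose that this holds at the current position. By \eqref{eq:generic}, the position is winning for her in the cut at $z=z(I_y)$. So the next position $(y',\eta')$ is also winning in this cut, that is, $\sem{\eta'}(y')>z$. Whether $y'$ is $y$ or a child of $y$, the gap $I_{y'}$ contains $z$. So $\eta'$ is above $I_{y'}$, which proves the claim.

Hence Verifier can always move, and a play that ends at an atom ends at a true one. In an infinite play, the threshold is eventually a fixed $z_j$. From then on she follows a winning strategy for $M_{z_j}$ from a winning position, so she wins. The same argument with Falsifier's strategies applies when $\theta$ is below $I$.
\end{proof}

For the converse, we must give real values to a blueprint. We cannot make every threshold follow the maps $m$, since a child may have values strictly inside a gap of its parent. We therefore confine the other thresholds to sets of small measure.

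\begin{prop}\label{prop:realise}
A system that has a blueprint has a solution.
\end{prop}

\begin{proof}
Replace each child in the blueprint, recursively, by countably many copies. This changes the models $M(x,I)$ only up to bisimulation, so we still have a blueprint. Enumerate its edges as $e_1,e_2,\dots$.

\textbf{Choosing the values.} We define maps $\ell_x\colon\Theta\to[0,1]$ from the root downwards, with $\ell_x(0)=0$ and $\ell_x(1)=1$. At the root, take any such map that realises the type. Let $e_j$ be an edge $x\to y$ and suppose that $\ell_x$ is defined. If $\theta_y$ is equivalent to some $\eta_x$, put $\ell_y(\theta)=\ell_x(\eta)$. Each remaining $\theta_y$ lies strictly inside some gap $I=(b,c)$ of $x$. If $\theta$ is below $m(I)$, place its value in $(b,b+\varepsilon)$. If it is above $m(I)$, place its value in $(c-\varepsilon,c)$. For small $\varepsilon>0$, this can be done so as to realise the joint preorder.

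Since $I$ and $m(I)$ overlap, the interval $m(I)$ then contains $(b+\varepsilon,c-\varepsilon)$. Put
\[
E_j=\bigcup\{I\setminus m(I) \mid I \text{ a gap of } x\}.
\]
We choose $\varepsilon$ so small that $E_j$ has Lebesgue measure at most $2^{-j}$.

Let $M$ be the model on this tree with $\sem{p}(x)=\ell_x(p)$. We show that $\sem{\theta}(x)=\ell_x(\theta)$ for all $x$ and $\theta\in\Theta$. By (B1), this makes $M$ a solution.

\textbf{Typical thresholds.} Call $z\in(0,1)$ \emph{typical} if it is not a value of any $\ell_x$ and lies in only finitely many of the sets $E_j$. By the Borel--Cantelli lemma, almost every $z$ is typical. In particular, the typical thresholds are dense. We claim that for typical $z$,
\begin{equation}\label{eq:typical}
M_z,x\models\theta \quad\Longleftrightarrow\quad \ell_x(\theta)>z
\qquad\text{for all } x \text{ and all } \theta\in\Theta .
\end{equation}
Call $e_j$ \emph{exceptional} if $z\in E_j$. Fix $x$, and let $I$ be the gap of $x$ that contains $z$. If the subtree of $x$ has no exceptional edge, then $z\in I_y$ for all its nodes $y$. So $M_z$ agrees with $M(x,I)$ on this subtree, and \eqref{eq:typical} at $x$ is (B3).

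Only finitely many nodes remain, and we treat them from the deepest upwards. So assume that \eqref{eq:typical} holds at all children of $x$. By (B3) and (F3), it suffices to show that $M_z$ and $M(x,I)$ agree at $x$ on the variables and on the formulas in $\Theta$ that begin with a modality. For variables this holds by definition.

Suppose that $\ell_x(\Diamond_a\theta)>z$. By (B3) at $x$, some $a$-child $y$ satisfies $\theta$ in $M(x,I)$. By (B3) at $y$, the formula $\theta$ is above $m(I)$. There are infinitely many copies of $y$, so we may choose one whose edge is not exceptional. Then $z\in m(I)$ and $\ell_y(\theta)>z$. Hence $M_z,x\models\Diamond_a\theta$.

Suppose that $\ell_x(\Diamond_a\theta)<z$. By (B2), we have $\ell_y(\theta)<z$ for all $a$-children $y$, and so $M_z,x\not\models\Diamond_a\theta$. In both cases $M_z$ agrees with $M(x,I)$ at $x$, by (B3). The argument for $\Box_a\theta$ is dual. This proves \eqref{eq:typical}.

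Finally, \eqref{eq:typical} and Lemma~\ref{lem:cut} give $\sem{\theta}(x)\ge z$ for all typical $z<\ell_x(\theta)$, and $\sem{\theta}(x)\le z$ for all typical $z>\ell_x(\theta)$. By density, $\sem{\theta}(x)=\ell_x(\theta)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:mu}]
By Lemma~\ref{lem:system} and Propositions~\ref{prop:extract} and~\ref{prop:realise}, it suffices to decide whether a system has a blueprint. Let $n=|\Theta|$, and number the gaps of each type from the bottom. The type of a node, and the joint preorder and the map $m$ on the edge entering it, can be recorded by $O(n^2)$ propositional letters at that node. Well-formedness of these data, (B1) and (B2) are then expressed by two-valued modal formulas of polynomial size.

For (B3), consider the alternating parity automaton with states $(\theta,i)$, where $\theta\in\Theta$ and $i<n$. It plays the evaluation game for $\theta$, with the priorities of that game. In state $(p,i)$ it checks that $p$ is above the $i$-th gap. When it moves to a child, it replaces $i$ by $m(i)$, which it reads at that child. This automaton accepts from $(\theta,i)$ at $x$ exactly when $\theta$ is true at $x$ in the model given by the $i$-th gap. Its dual accepts in the opposite case.

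Launching these automata at all nodes, we obtain an alternating parity automaton of polynomial size that recognises the encodings of blueprints. Now apply (F2).

For hardness, put a formula of the two-valued $\mu$-calculus into negation normal form, and replace $p$ by $\Delta p$ and $\neg p$ by $\inv\Delta p$. This preserves validity and non-validity.
\end{proof}

\subsection{Applications}

A \emph{strategic model} is a monotone neighbourhood model over $[0,1]$ in which
\[
\gamma_a(x)(\sigma)=\bigvee_{U\subseteq X}\Big(w_a(x,U)\wedge\bigwedge_{y\in U}\sigma(y)\Big)
\]
for some weights $w_a(x,U)\in[0,1]$. With two-valued weights, these are the models through which \cite{HP25} explains many-valued game logic. \emph{G\"odel-valued game logic} extends $\GLm$ over $\alg{G}$ by the connective $\inv$ and by the dual operation, with $\diam{\alpha^\partial}\sigma=\inv\diam{\alpha}\inv\sigma$. We use $\inv$ here because the negation $\neg$ of $\alg{G}$ is not involutive, and so does not exchange the players.

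\begin{cor}\label{cor:game}
Validity in G\"odel-valued game logic over strategic models, with dual, iteration and arbitrary tests, is decidable in exponential time.
\end{cor}

\begin{proof}
Push all duals inwards to atomic games and tests, so that dual iterations become greatest fixpoints. Let $w$ be a fresh variable and $e$ a fresh action. Translate
\begin{align*}
\diam{a}\phi &\mapsto \Diamond_a(w\wedge\Box_e\phi), &
\diam{\psi?}\phi &\mapsto \psi\wedge\phi,\\
\diam{a^\partial}\phi &\mapsto \Box_a(\inv w\vee\Diamond_e\phi), &
\diam{(\psi?)^\partial}\phi &\mapsto \inv\psi\vee\phi,
\end{align*}
and translate the other operations by their defining clauses. The connectives $\rightarrow$, $\Delta$ and $\inv$ are applied only to sentences. So the result is a sentence of $\muG$, with linearly many distinct subformulas.

A strategic model yields a crisp model by adding, for each triple $(a,x,U)$, an $a$-successor of $x$ at which $w$ has value $w_a(x,U)$ and whose $e$-successors are the members of $U$. Conversely, a crisp model yields a strategic model on the same states. There $w_a(x,U)$ is the supremum of $\sem{w}(y)$ over the $a$-successors $y$ of $x$ whose set of $e$-successors is $U$. In both directions, a formula and its translation have the same values at the original states. Now apply Theorem~\ref{thm:mu}.
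\end{proof}

\section{Concluding remarks and future research}

We have shown that an infinite algebra of truth-degrees and iteration can be combined without losing finite axiomatisability or decidability. For completeness, the finiteness of the algebra can be replaced by the finiteness of its sets of orbits. For decidability over the G\"odel chain, it is enough to follow one threshold in each gap, and this remains true for arbitrary alternation of fixpoints.

Three questions are left open. The first is to find a finite calculus for G\"odel-valued PDL that does not use $\Delta$. That logic is a fragment of ours and is therefore decidable, but our proof needs formulas that define order types.

The second is whether $\muG$ stays decidable when fixpoint variables may occur positively under $\rightarrow$ or $\Delta$. Theorem~\ref{thm:pdl-exp} covers the occurrences that arise in PDL. In general, a play may jump to a new threshold infinitely often, and then the threshold in the proof of Proposition~\ref{prop:extract} need not stabilise.

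The third is to find a complete calculus for $\muG$ and for G\"odel-valued game logic with dual. Propositions~\ref{prop:extract} and~\ref{prop:realise} reduce their validity problems to the two-valued $\mu$-calculus, which may be a useful starting point.

\end{document}
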